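\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\hodd}{h_{\mathrm{odd}}}
\newcommand{\eps}{\varepsilon}

\title[Multiquadratic $p$-Rational Fields]
{Existence of Multiquadratic $p$-Rational Fields of Degrees 8, 16 and 32}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R23, 11R29; Secondary 11R11, 11R20, 11R27}
\keywords{$p$-rational fields, Greenberg's conjecture, multiquadratic fields,
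class numbers, genus theory, polynomial Pell equations}

\begin{document}

\begin{abstract}
Greenberg conjectured that, for every odd prime $p$ and every $t\ge1$,
there is a $p$-rational number field with Galois group
$(\mathbb Z/2\mathbb Z)^t$.
This was known for all $p$ when $t\le2$, and for infinitely many $p$
when $t=3$.
We prove the case $t=3$ for every odd prime.
We also prove the cases $t=4$ and $t=5$ for all primes $p\le X$ with
$O(\log\log X)$ exceptions; for the same primes there is a totally real
multiquadratic $p$-rational field of degree $16$.
The ingredients are a congruence modulo $p^2$ for traces of units,
genus theory, and a one-parameter family of fields of degree $16$
whose fifteen quadratic subfields all have explicit units.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$.
For a number field $K$, let $G_{K,p}$ be the Galois group of the maximal
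pro-$p$ extension of $K$ unramified outside $p$.
Following Movahhedi and Nguyen Quang Do \cite{MN}, one calls $K$
\emph{$p$-rational} if $G_{K,p}$ is a free pro-$p$ group.
An equivalent condition is
\[
 G_{K,p}^{\mathrm{ab}}\simeq\Z_p^{\,1+r_2},
\]
where $r_2$ is the number of complex places of $K$.
Greenberg \cite[Conjecture~4.2.1]{Greenberg} conjectured that, for every
odd prime $p$ and every $t\ge1$,
\begin{equation}\label{eq:greenberg}
 \text{there is a $p$-rational field $K$ with }
 \Gal(K/\Q)\simeq(\Z/2\Z)^t.
\end{equation}
From a totally imaginary field of this kind he constructed continuous
representations $\Gal(\overline\Q/\Q)\to\GL_n(\Z_p)$ with open image for
$4\le n\le2^{t-1}-3$; see \cite[Proposition~6.7]{Greenberg}.

Barbulescu and Ray \cite{BR} proved \eqref{eq:greenberg} for $t\le2$,
and computed an example with $t\ge7$ for each prime $5\le p\le97$.
Benmerieme and Movahhedi \cite{BM} proved that the real field
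\[
 \Q\bigl(\sqrt{p(p-2)},\sqrt{p(p+2)}\bigr)
\]
is $p$-rational for every $p\ge5$.
They also studied a triquadratic extension of it for $p<192699943$.
Koperecz \cite{Koperecz} showed that adjoining $\sqrt{-1}$ to this real
field gives a $p$-rational field for infinitely many $p$.
Chattopadhyay, Laxmi and Saikia \cite{CLS} and, in 2026, Lin and Guo
\cite{LG} found further triquadratic families, again for infinitely
many $p$.
For $t\ge4$ we know of no earlier result covering infinitely many primes.

Gras \cite[Conjecture~8.11]{Gras} expects a fixed number field to be
$p$-rational for all large $p$.
For a real quadratic field this includes a condition of Wieferich type,
and even the infinitude of non-Wieferich primes to base $2$ was obtained
only recently, by Bachmann \cite{Bachmann}.
The fields used below are therefore allowed to vary with $p$.

Our first result settles the case $t=3$.

\begin{theorem}\label{thm:eight}
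For every odd prime $p$, there is a totally imaginary $p$-rational field
$K$ with $\Gal(K/\Q)\simeq(\Z/2\Z)^3$.
\end{theorem}

For a positive integer $z\equiv5\pmod{10}$, put
\begin{equation}\label{eq:radicands}
 \begin{aligned}
 d_1&=z^2-4,&\qquad d_2&=(z-1)(z+3),\\
 d_3&=(z+1)(z-3),& d_4&=(z^2-1)(z^2-5),
 \end{aligned}
\end{equation}
and define
\[
 F_z=\Q\bigl(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3},\sqrt{d_4}\bigr),
 \qquad L_z=F_z(\sqrt{-1}).
\]
For example, $F_5=\Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7)$.
Let $\Ecal$ be the set of odd primes $p$ for which none of the fields
$L_z$ is $p$-rational.

\begin{theorem}\label{thm:thirtytwo}
Every $L_z$ has Galois group $(\Z/2\Z)^5$ over $\Q$.
For $X\ge3$,
\begin{equation}\label{eq:exceptional}
 \sum_{\substack{p\le X\\p\in\Ecal}}\log p\ll\log X,
 \qquad
 \#\{p\le X:p\in\Ecal\}\ll\log\log X,
\end{equation}
with absolute and effective implied constants.
\end{theorem}

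\begin{corollary}\label{cor:greenberg}
For all odd primes $p\le X$ with $O(\log\log X)$ exceptions,
the following hold.
\begin{enumerate}
\item For $t\le5$, assertion \eqref{eq:greenberg} is true with $K$
totally imaginary.
\item For $t\le4$, assertion \eqref{eq:greenberg} is true with $K$
totally real.
\end{enumerate}
\end{corollary}

We do not prove that $\Ecal$ is empty, and we obtain nothing for $t\ge6$.

The closest earlier arguments are those of \cite{Koperecz,CLS,LG}.
They attach a real biquadratic field to each $p$ and adjoin the square
root of a fixed negative integer.
Three of the resulting imaginary quadratic subfields have class number
$O(p\log p)$.
The logarithm is removed by selecting primes $p$ whose neighbours have
large square factors, and this restricts the result to a sparse set of
primes.
We also reduce a class-number bound by prescribing divisors, but the
divisors are imposed on a free parameter instead of on $p$.

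The free parameter comes from the following observation.
If $\tau\equiv\tau'\pmod p$ and both units
\[
 \frac{\tau+\sqrt{\tau^2-4}}2,\qquad
 \frac{\tau'+\sqrt{\tau'^2-4}}2
\]
are local $p$th powers above $p$, then $\tau\equiv\tau'\pmod{p^2}$.
This is the analogue for traces of Eisenstein's classical congruence for
the Fermat quotient of $a+kp$.
Hence, for any integer $m_0$, one of the four values
$m=m_0-p,\,m_0,\,m_0+p,\,m_0+2p$ gives a field
\[
 K_m=\Q\bigl(\sqrt{m(m-2)},\sqrt{m(m+2)},\sqrt{-2}\bigr)
\]
whose units satisfy the condition for $p$-rationality.
We choose $m_0$ so that, in all four cases, the class number of each
quadratic subfield has odd part less than $p$.

For $L_z$, the available class-number bounds are far larger than $p$.
However, this family does not depend on $p$.
The product $H(z)$ of the class numbers of its quadratic subfields is a
positive integer of polynomial size, and each large prime in $\Ecal$
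must divide $H(z)$ for at least half of the parameters $z$.
This gives \eqref{eq:exceptional}.
Chen et al.\ \cite{ChenEtAl} bound an exceptional set of primes in a
similar way, by counting prime factors of Bernoulli numerators.

Section~\ref{sec:units} treats the units of both families.
Section~\ref{sec:class} bounds the class numbers and proves the results
stated above.
Appendix~\ref{app:numerical} checks the elementary inequalities used for
Theorem~\ref{thm:eight}.
For $p>100$ the proof of that theorem needs no machine computation.

\section{The explicit units}\label{sec:units}

Write $h(k)$ for the class number of a quadratic field $k$.
We use the following criteria of Greenberg
\cite[Propositions~3.6 and~4.1]{Greenberg}; see also
\cite[Corollaries~2.6 and~2.7]{BM}.

\begin{proposition}\label{prop:criterion}
Let $p$ be an odd prime.
\begin{enumerate}
\item A multiquadratic field is $p$-rational if and only if all its
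quadratic subfields are $p$-rational.
\item If $p\ge5$, an imaginary quadratic field $k$ with $p\nmid h(k)$ is
$p$-rational.
\item If $p\ge5$, a real quadratic field $k$ is $p$-rational if and only
if $p\nmid h(k)$ and, for some place $v\mid p$, the fundamental unit of
$k$ is not a $p$th power in $k_v$.
\end{enumerate}
\end{proposition}

For the rest of this section, let $p\ge5$.
Define $T_p\in\Z[Y]$ and $W_p\subseteq\Z_p$ by
\[
 T_p(u+u^{-1})=u^p+u^{-p},\qquad W_p=T_p(\Z_p).
\]

\begin{lemma}\label{lem:trace}
The set $W_p$ has the following properties.
\begin{enumerate}
\item It contains $0,\pm1,\pm2$.
\item Two elements of $W_p$ which are congruent modulo $p$ are congruent
modulo $p^2$.
\item If $\tau$ is an integer outside $W_p$, then
$k=\Q(\sqrt{\tau^2-4})$ is a real quadratic field, and it is
$p$-rational provided that $p\nmid h(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $0,\pm1,\pm2$ equals $\zeta+\zeta^{-1}$ for a root of unity
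$\zeta$ of order dividing $4$ or $6$.
Since $\zeta^p=\zeta^{\pm1}$, these integers are fixed by $T_p$.
This proves (1).

We have $T_p(Y)\equiv Y^p\pmod p$.
Thus $T_p(s)\equiv s\pmod p$ for $s\in\Z_p$, and all coefficients of
$T_p'$ are divisible by $p$.
If $T_p(s)\equiv T_p(s')\pmod p$, then $s\equiv s'\pmod p$, and Taylor's
formula gives
\[
 T_p(s')\equiv T_p(s)+(s'-s)T_p'(s)\equiv T_p(s)\pmod{p^2}.
\]
This proves (2).

In (3) we have $|\tau|\ge3$ by (1).
Hence $(|\tau|-1)^2<\tau^2-4<\tau^2$, so $k$ is real quadratic.
The element $\eps=(\tau+\sqrt{\tau^2-4})/2$ is a unit of norm $1$.
Suppose that the fundamental unit is a $p$th power in $k_v$, where
$v\mid p$.
As $p$ is odd, we then have $\eps=\eta^p$ for a unit $\eta$ of $k_v$.
Put $s=\eta+\eta^{-1}$.
If $k_v=\Q_p$, then $s\in\Z_p$.
Otherwise the norm of $\eta$ is a $p$th root of unity in $\Q_p$, and so
equals $1$; then $s$ is the trace of $\eta$ and again lies in $\Z_p$.
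In both cases $\tau=T_p(s)\in W_p$, a contradiction.
Now apply Proposition~\ref{prop:criterion}(3).
\end{proof}

For an integer $m$ with $|m|\ge3$, let $K_m$ be the field defined in the
introduction.
If $x$ and $y$ are distinct elements of $\{m-2,m,m+2\}$, then $xy>0$,
and we put
\begin{equation}\label{eq:six-fields}
 k^+_{x,y}=\Q(\sqrt{xy}),\qquad k^-_{x,y}=\Q(\sqrt{-2xy}).
\end{equation}
Call an integer $m$ \emph{admissible} if none of $m$, $2m-2$, $2m+2$
lies in $W_p$.
An admissible integer satisfies $|m|\ge3$.

\begin{proposition}\label{prop:eight}
The following statements hold.
\begin{enumerate}
\item If $m$ is admissible, then $K_m$ is totally imaginary of degree $8$.
It is $p$-rational if the six fields \eqref{eq:six-fields} have class
numbers prime to $p$.
\item The integer $p$ is admissible.
\item For every integer $m_0$, at least one of
$m_0-p,\ m_0,\ m_0+p,\ m_0+2p$ is admissible.
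\end{enumerate}
\end{proposition}

\begin{proof}
The identities
\[
 m^2-4=(m-2)(m+2),\qquad (2m\pm2)^2-4=4m(m\pm2)
\]
show that the three fields $k^+_{x,y}$ are the fields
$\Q(\sqrt{\tau^2-4})$ with $\tau=m,\,2m-2,\,2m+2$.
None of them is $\Q$, by Lemma~\ref{lem:trace}(3).
Their compositum is therefore real of degree $4$, and $[K_m:\Q]=8$.
The quadratic subfields of $K_m$ are the six fields
\eqref{eq:six-fields} and $\Q(\sqrt{-2})$, which has class number one.
Thus (1) follows from Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:trace}(3).

The integers $p$, $2p-2$, $2p+2$ are congruent to $0$, $-2$, $2$ modulo
$p$ but not modulo $p^2$.
Hence (2) follows from Lemma~\ref{lem:trace}(1) and (2).

In (3), each of the three functions $m$, $2m-2$, $2m+2$ takes four
values which are congruent modulo $p$ and distinct modulo $p^2$.
At most one of these four values lies in $W_p$.
So at most three of the four integers fail to be admissible.
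\end{proof}

We turn to the fields $L_z$.
For a nonempty set $I\subseteq\{1,2,3,4\}$, put $d_I=\prod_{i\in I}d_i$,
and let $\tau_I\in\Q[z]$ be the polynomial in Table~\ref{tab:traces}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
$I$&$\tau_I$&$\tau_I-2$&$\tau_I+2$\\
\midrule
$1$&$z$&$z-2$&$z+2$\\
$2$&$z+1$&$z-1$&$z+3$\\
$3$&$z-1$&$z-3$&$z+1$\\
$4$&$z^2-3$&$z^2-5$&$z^2-1$\\
$12$&$z^2+z-4$&$(z-2)(z+3)$&$(z-1)(z+2)$\\
$13$&$z^2-z-4$&$(z+2)(z-3)$&$(z+1)(z-2)$\\
$23$&$(z^2-5)/2$&$(z^2-9)/2$&$(z^2-1)/2$\\
$14$&$z^4-5z^2+2$&$z^2(z^2-5)$&$(z^2-1)(z^2-4)$\\
$24$&$(z^3+z^2-5z-1)/2$&$(z+1)(z^2-5)/2$&$(z-1)^2(z+3)/2$\\
$34$&$(z^3-z^2-5z+1)/2$&$(z+1)^2(z-3)/2$&$(z-1)(z^2-5)/2$\\
$123$&$(z^3-7z)/3$&$(z+1)(z+2)(z-3)/3$&$(z-1)(z-2)(z+3)/3$\\
$124$&$z^3+2z^2-5z-8$&$(z+2)(z^2-5)$&$(z+1)(z-2)(z+3)$\\
$134$&$z^3-2z^2-5z+8$&$(z-1)(z+2)(z-3)$&$(z-2)(z^2-5)$\\
$234$&$z^2-7$&$z^2-9$&$z^2-5$\\
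$1234$&$(z^4-9z^2+10)/5$&$z^2(z^2-9)/5$&$(z^2-4)(z^2-5)/5$\\
\bottomrule
\end{tabular}
\medskip
\caption{Traces of units in the quadratic subfields of $F_z$.}
\label{tab:traces}
\end{table}

\begin{lemma}\label{lem:sixteen}
Let $z\equiv5\pmod{10}$ be a positive integer.
For every nonempty $I$, the value $\tau_I(z)$ is an integer, and
\[
 3\le\tau_I(z)\le z^4,\qquad
 \Q(\sqrt{d_I})=\Q\Bigl(\sqrt{\tau_I(z)^2-4}\Bigr).
\]
The field $F_z$ is totally real of degree $16$, and
$\Gal(L_z/\Q)\simeq(\Z/2\Z)^5$.
\end{lemma}

\begin{proof}
The factorizations in the table are checked by expanding.
In the rows with denominator $2$, the numerator is even because $z$ is
odd.
Also $3\mid z^3-7z$ for every integer $z$, and $5\mid z^4-9z^2+10$
because $5\mid z$.
Thus $\tau_I(z)\in\Z$.
For $z\ge5$, every entry of the third column is positive and every entry
of the second column is at most $z^4$.

Comparing the product of the last two columns with
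\eqref{eq:radicands} shows that $(\tau_I(z)^2-4)/d_I$ is a nonzero
rational square.
Since $\tau^2-4$ is a positive nonsquare for every integer $\tau\ge3$,
each $d_I$ is a positive nonsquare.
Hence $-1,d_1,\ldots,d_4$ are independent in $\Q^\times/\Q^{\times2}$.
\end{proof}

Let $H(z)$ be the product of the class numbers of the $31$ quadratic
subfields of $L_z$.

\begin{proposition}\label{prop:thirtytwo}
For each prime $p\ge7$, there is a union $B_p\subseteq\Z$ of at most
$36p$ residue classes modulo $p^2$ with the following property.
If $z\equiv5\pmod{10}$ is positive, $z\notin B_p$ and $p\nmid H(z)$,
then $L_z$ is $p$-rational.
\end{proposition}

\begin{proof}
Fix $I$ and put $\delta=\deg\tau_I$.
The coefficients of $\tau_I$ lie in $\Z_p$, its leading coefficient is a
$p$-adic unit, and $1\le\delta\le4<p$.
Thus $\tau_I'$ has at most $\delta-1$ roots modulo $p$.
These account for at most $(\delta-1)p$ classes modulo $p^2$.

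Suppose that $z\equiv z'\pmod p$, that $p\nmid\tau_I'(z)$, and that
$\tau_I(z)$ and $\tau_I(z')$ both lie in $W_p$.
Lemma~\ref{lem:trace}(2) gives
\[
 (z'-z)\tau_I'(z)\equiv\tau_I(z')-\tau_I(z)\equiv0\pmod{p^2},
\]
so $z\equiv z'\pmod{p^2}$.
The integers $z$ with $\tau_I(z)\in W_p$ therefore lie in at most
$(\delta-1)p+p=\delta p$ classes modulo $p^2$.

Let $B_p$ be the union of these classes over all $I$.
The degrees in Table~\ref{tab:traces} have sum $36$.
If $z\notin B_p$ and $p\nmid H(z)$, the real quadratic subfields of
$L_z$ are $p$-rational by Lemmas~\ref{lem:sixteen}
and~\ref{lem:trace}(3).
Parts (1) and (2) of Proposition~\ref{prop:criterion} complete the proof.
\end{proof}

\section{The class numbers and \texorpdfstring{$p$}{p}-rationality}
\label{sec:class}

Let $k$ be a quadratic field, let $D$ be the absolute value of its
discriminant, and write $\hodd(k)$ for the odd part of $h(k)$.
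Denote by $\omega(D)$ the number of primes dividing $D$.
By genus theory, $2^{\omega(D)-1}$ divides the narrow class number.
For real $k$, Le \cite{Le} proved that $h(k)\le\sqrt D/2$, so the narrow
class number is at most $\sqrt D$.
It follows that
\begin{equation}\label{eq:genus}
 \hodd(k)\le
 \begin{cases}
 2^{1-\omega(D)}h(k),&k\text{ imaginary},\\
 2^{1-\omega(D)}\sqrt D,&k\text{ real}.
 \end{cases}
\end{equation}
For $\ell=2,3$, put
\[
 \kappa_\ell=
 \begin{cases}
 (\ell+1)/(\ell-1),&\ell\text{ splits in }k,\\
 (\ell+1)/\ell,&\ell\text{ ramifies in }k,\\
 1,&\ell\text{ is inert in }k.
 \end{cases}
\]
Throughout this section we abbreviate $\Lambda(M)=\log M+5.6$.

\begin{lemma}\label{lem:ideals}
If $k$ is imaginary, $M\ge30$ and $D\le8M^2$, then
\[
 h(k)\le\frac{\kappa_2\kappa_3}9\sqrt{\frac D3}\,\Lambda(M).
\]
\end{lemma}

\begin{proof}
For $Y\ge1$, let $C(Y)$ count the positive integers up to $Y$ which are
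prime to $6$.
Then $C(Y)\le(Y+2)/3$, and partial summation gives
\[
 \sum_{\substack{u\le Y\\(u,6)=1}}\frac1u
 =\frac{C(Y)}Y+\int_1^Y\frac{C(w)}{w^2}\,dw
 \le1+\frac13\log Y.
\]
Let $S(Y)$ count the pairs $(u,v)$ of positive integers prime to $6$
with $uv\le Y$.
Then
\[
 \begin{aligned}
 S(Y)=\sum_{\substack{u\le Y\\(u,6)=1}}C(Y/u)
 &\le\frac Y3\Bigl(1+\frac13\log Y\Bigr)+\frac29(Y+2)\\
 &=\frac Y9\Bigl(\log Y+5+\frac4Y\Bigr).
 \end{aligned}
\]
The last bracket decreases on $[1,4]$ and increases afterwards.
It equals $9$ at $Y=1$, and is less than $\log M+5.58$ at
$Y=\sqrt{8/3}\,M$.
Since $\Lambda(30)>9$, we obtain
\begin{equation}\label{eq:pairs}
 S(Y)\le\frac Y9\,\Lambda(M)
 \qquad\bigl(1\le Y\le\sqrt{8/3}\,M\bigr).
\end{equation}

Let $r(a)$ count the integral ideals of norm $a$ which are not divisible
by a rational prime.
The function $r$ is multiplicative.
For $e\ge1$, we have $r(\ell^e)=2$ if $\ell$ splits, $r(\ell^e)=1$ if
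$\ell$ ramifies and $e=1$, and $r(\ell^e)=0$ otherwise.
In particular, $r(a)$ is at most the number of divisors of $a$, and
$\sum_{e\ge0}r(\ell^e)\ell^{-e}=\kappa_\ell$ for $\ell=2,3$.

By reduction theory, every ideal class contains such an ideal of norm at
most $A=\sqrt{D/3}$.
Let $s$ run over the integers of the form $2^e3^f$.
Since $A\le\sqrt{8/3}\,M$, inequality \eqref{eq:pairs} yields
\[
 h(k)\le\sum_{a\le A}r(a)
 \le\sum_{s\le A}r(s)S(A/s)
 \le\frac A9\,\Lambda(M)\sum_s\frac{r(s)}s
 =\frac{\kappa_2\kappa_3}9A\,\Lambda(M).\qedhere
\]
\end{proof}

For a nonzero integer $x$, define
\[
 \nu(x)=\mathbf1_{8\mid x}+\mathbf1_{27\mid x}
        +\sum_{\ell\ge5}v_\ell(x),
\]
where $\ell$ runs over primes.
If $q$ is a positive divisor of $x$ prime to $6$, then
\begin{equation}\label{eq:extra-factor}
 |x|>36q\quad\Longrightarrow\quad\nu(x)\ge\nu(q)+1.
\end{equation}
Indeed, either $8\mid x$, or $27\mid x$, or the prime-to-$6$ part of
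$|x|$ is a multiple of $q$ of size at least $|x|/36>q$.

\begin{proposition}\label{prop:odd-part}
Let $|m|\ge3$, and let $x,y$ be distinct elements of $\{m-2,m,m+2\}$.
Put $n=xy$ if $m$ is odd and $n=xy/4$ if $m$ is even.
Put $\theta=2/3$ if $3\mid xy$ and $\theta=1$ otherwise.
If $M\ge30$ and $n\le M^2$, then
\begin{align}
 \hodd(k^+_{x,y})&\le2^{1-\nu(x)-\nu(y)}M,\label{eq:real-bound}\\
 \hodd(k^-_{x,y})&\le\frac3{11}\,\theta\,2^{-\nu(x)-\nu(y)}M\Lambda(M).
 \label{eq:imaginary-bound}
\end{align}
\end{proposition}

\begin{proof}
Let $k$ be either $k^+_{x,y}=\Q(\sqrt n)$ or
$k^-_{x,y}=\Q(\sqrt{-2n})$, and put $e_\ell=v_\ell(n)$.
Write
\begin{equation}\label{eq:local-product}
 \frac{\sqrt D}{2^{\omega(D)}}=\sqrt n\prod_\ell c_\ell,
 \qquad
 c_\ell=\ell^{(v_\ell(D)-e_\ell)/2}\,2^{-\mathbf1_{\ell\mid D}}.
\end{equation}
For odd $\ell$, we have $c_\ell=\ell^{-e_\ell/2}$ if $e_\ell$ is even
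and $c_\ell=\frac12\ell^{-(e_\ell-1)/2}$ if $e_\ell$ is odd.
Therefore
\begin{equation}\label{eq:odd-primes}
 c_\ell\le2^{-e_\ell}\quad(\ell\ge5),\qquad
 c_3\le1,\qquad c_3\le\tfrac16\quad\text{if }e_3\ge3.
\end{equation}
At most one of $x,y$ is divisible by $8$, and in that case $e_2\ge2$.
At most one of them is divisible by $27$, and in that case $e_3\ge3$.
Hence
\begin{equation}\label{eq:nu-sum}
 \nu(x)+\nu(y)\le\lfloor e_2/2\rfloor+\mathbf1_{e_3\ge3}
                 +\sum_{\ell\ge5}e_\ell.
\end{equation}

Suppose first that $k$ is real.
Then $v_2(D)\in\{0,2\}$ if $e_2$ is even, and $v_2(D)=3$ if $e_2$ is odd.
In both cases $c_2=2^{-\lfloor e_2/2\rfloor}$.
By \eqref{eq:odd-primes} and \eqref{eq:nu-sum},
$\prod_\ell c_\ell\le2^{-\nu(x)-\nu(y)}$.
Thus \eqref{eq:real-bound} follows from \eqref{eq:genus} and
\eqref{eq:local-product}.

Now let $k$ be imaginary.
If $e_2$ is even, then $v_2(D)=3$, so $\kappa_2=3/2$ and
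$c_2=2^{(1-e_2)/2}$.
If $e_2$ is odd, then $v_2(D)\in\{0,2\}$, so $\kappa_2\le3$ and
$c_2=2^{-e_2/2}$.
In both cases
\begin{equation}\label{eq:at-two}
 \kappa_2c_2\le\frac3{\sqrt2}\,2^{-\lfloor e_2/2\rfloor}.
\end{equation}
If $e_3=0$, then $x$ and $y$ represent the two nonzero classes modulo $3$.
Hence $-2xy\equiv2\pmod3$, the prime $3$ is inert, and $\kappa_3c_3=1$.
If $e_3=1$, then $\kappa_3c_3=\frac43\cdot\frac12$.
If $e_3=2$, then $\kappa_3c_3\le2\cdot\frac13$, and if $e_3\ge3$, then
$\kappa_3c_3\le2\cdot\frac16$.
Thus
\begin{equation}\label{eq:at-three}
 \kappa_3c_3\le\theta\,2^{-\mathbf1_{e_3\ge3}}.
\end{equation}
Since $D\le8n\le8M^2$, Lemma~\ref{lem:ideals} applies.
Together with \eqref{eq:genus} and
\eqref{eq:local-product}--\eqref{eq:at-three}, it gives
\[
 \begin{aligned}
 \hodd(k)
 &\le\frac2{9\sqrt3}\,\Lambda(M)\sqrt n\,
     (\kappa_2c_2)(\kappa_3c_3)\prod_{\ell\ge5}c_\ell\\
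 &\le\sqrt{\frac2{27}}\;\theta\,2^{-\nu(x)-\nu(y)}M\Lambda(M).
 \end{aligned}
\]
Finally, $\sqrt{2/27}<3/11$ because $242<243$.
\end{proof}

We next choose the parameter $m_0$.
For a prime $p\ge6000$, let $j\ge0$ be the integer with
$10^{7j}\le p<10^{7j+7}$, and put
\begin{equation}\label{eq:moduli}
 (q_1,\ldots,q_6)=
 \begin{cases}
 (5,1,7,1,11,1),&j=0,\\
 (5^j,7^j,11^j,13^j,17^j,19^j),&j\ge1,
 \end{cases}
 \qquad R=3q_1\cdots q_6+2.
\end{equation}
In both cases $\nu(q_i)\ge j$ for all $i$, and
$\nu(q_{2i-1})+\nu(q_{2i})\ge j+1$ for $i=1,2,3$.
Appendix~\ref{app:numerical} verifies that
\begin{gather}
 R<p/2,\qquad 36\max_iq_i<p/2,\label{eq:size}\\
 \frac3{44}\cdot\frac R2\,\Lambda(R/2)<p,\label{eq:small}\\
 (p+R)\,\Lambda(p+R)<22\cdot2^jp.\label{eq:large}
\end{gather}

\begin{proposition}\label{prop:parameter}
Let $p\ge6000$ be prime.
There is an integer $m_0$ such that, for every
$m\in\{m_0-p,m_0,m_0+p,m_0+2p\}$ with $|m|\ge3$, each of the six fields
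\eqref{eq:six-fields} satisfies $\hodd<p$.
\end{proposition}

\begin{proof}
We shall take $m_0\equiv0\pmod6$.
Consider the three triples $\{m-2,m,m+2\}$ with
$m=m_0-p,\,m_0+p,\,m_0+2p$.
Each contains exactly one multiple of $3$, whose position depends only
on $p$.
The other six members have the form $m_0+b_1,\ldots,m_0+b_6$, where the
$b_i$ depend only on $p$.
Number them so that $m_0+b_{2i-1}$ and $m_0+b_{2i}$ lie in the same
triple.
The Chinese remainder theorem gives an integer $m_0$ with
\[
 6\mid m_0,\qquad q_i\mid m_0+b_i\quad(1\le i\le6),\qquad
 |m_0|\le3q_1\cdots q_6=R-2.
\]

First let $m\ne m_0$.
The integers $m_0\pm p$ are odd and $m_0+2p$ is even.
In all three cases Proposition~\ref{prop:odd-part} therefore applies
with $M=p+R$.
Every member of the triple has absolute value at least $p-R$, which
exceeds $36\max_iq_i$ by \eqref{eq:size}.
So \eqref{eq:extra-factor} gives $\nu\ge1$ for the multiple of $3$, and
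$\nu(m_0+b_i)\ge\nu(q_i)+1$ for the other members.
Thus $\nu(x)+\nu(y)\ge j+2$ if $3\mid xy$, and $\nu(x)+\nu(y)\ge j+3$
otherwise.
In either case
\[
 \theta\,2^{-\nu(x)-\nu(y)}\le\frac1{6\cdot2^j}.
\]
Using \eqref{eq:size} and \eqref{eq:large}, we obtain
\[
 \hodd(k^+_{x,y})\le\frac{p+R}2<p,\qquad
 \hodd(k^-_{x,y})\le\frac{(p+R)\Lambda(p+R)}{22\cdot2^j}<p.
\]

Now let $m=m_0$, which is even.
If $3\le|m_0|\le38$, apply Proposition~\ref{prop:odd-part} with $M=30$;
both bounds are less than $74$.
If $|m_0|>38$, apply it with $M=R/2\ge|m_0|/2+1$.
Here $\nu(x),\nu(y)\ge1$ by \eqref{eq:extra-factor} with $q=1$.
Hence, by \eqref{eq:size} and \eqref{eq:small},
\[
 \hodd(k^+_{x,y})\le\frac R4<p,\qquad
 \hodd(k^-_{x,y})\le\frac3{44}\cdot\frac R2\,\Lambda(R/2)<p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
A class number whose odd part is less than $p$ is prime to $p$.
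Let $p\ge6000$, and take $m_0$ from Proposition~\ref{prop:parameter}.
By Proposition~\ref{prop:eight}(3), one of the four associated integers
$m$ is admissible.
Then $K_m$ has the required properties by
Proposition~\ref{prop:eight}(1).

Let $100<p<6000$, and take $m=p$, which is admissible.
Apply Proposition~\ref{prop:odd-part} with $M=p+2<1.02p$.
We have $\Lambda(M)<14.3$, and $\nu(x),\nu(y)\ge1$ by
\eqref{eq:extra-factor}.
Therefore
\[
 \hodd(k^+_{x,y})\le\frac{p+2}2<p,\qquad
 \hodd(k^-_{x,y})<\frac3{44}\cdot1.02\cdot14.3\,p<p,
\]
and Proposition~\ref{prop:eight}(1) applies to $K_p$.

For $5\le p\le97$, Barbulescu and Ray \cite[Table~1]{BR} list a totally
imaginary multiquadratic $p$-rational field of degree at least $2^7$.
Any totally imaginary subfield of degree $8$ is $p$-rational by
Proposition~\ref{prop:criterion}(1).

Finally, let $p=3$.
If $d\ne1$ is squarefree and prime to $3$, then $\Q(\sqrt d)$ is
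$3$-rational exactly when $3\nmid h(\Q(\sqrt{-3d}))$; see
\cite[Proposition~2.9]{BM}.
For $d=-1,2,-2,5,-5,10,-10$, these class numbers are $1,2,1,2,2,4,2$.
Hence $\Q(\sqrt{-1},\sqrt2,\sqrt5)$ is $3$-rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thirtytwo}]
The Galois group was determined in Lemma~\ref{lem:sixteen}.
By the same lemma, every quadratic subfield $k$ of $L_z$ has
$D\le4z^8\le z^9$.
Moreover $h(k)\le D$, by Le's bound in the real case and by counting
reduced forms in the imaginary case.
Since $\Q(\sqrt{-1})$ has class number one,
\begin{equation}\label{eq:H-size}
 1\le H(z)\le z^{270}.
\end{equation}

It suffices to treat integers $X\ge3$.
Put
\[
 \Zcal=\{10u+5:0\le u<X^2\}.
\]
Let $p\in\Ecal$ with $144<p\le X$.
A residue class modulo $p^2$ contains at most
$X^2/p^2+1\le2X^2/p^2$ elements of $\Zcal$.
The set $B_p$ of Proposition~\ref{prop:thirtytwo} therefore satisfies
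\[
 |\Zcal\cap B_p|\le\frac{72X^2}p<\frac{X^2}2.
\]
No field $L_z$ is $p$-rational, so $p\mid H(z)$ for every
$z\in\Zcal\setminus B_p$.
Summing over $p$ and using \eqref{eq:H-size}, we find
\[
 \frac{X^2}2\sum_{\substack{144<p\le X\\p\in\Ecal}}\log p
 \le\sum_{z\in\Zcal}\ \sum_{p\mid H(z)}\log p
 \le\sum_{z\in\Zcal}\log H(z)
 \le270X^2\log(10X^2).
\]
This proves the first estimate in \eqref{eq:exceptional}.
It shows that $\Ecal$ has $O(1)$ elements in each interval
$(Y^{1/2},Y]$ with $Y\ge3$.
The interval $[3,X]$ is covered by $O(\log\log X)$ such intervals, which
gives the second estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:greenberg}]
Let $p$ be an odd prime outside $\Ecal$, and choose $z$ such that $L_z$
is $p$-rational.
Its multiquadratic subfields are $p$-rational by
Proposition~\ref{prop:criterion}(1).
For (1), take $\Q(\sqrt{-1},\sqrt{d_1},\ldots,\sqrt{d_{t-1}})$.
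For (2), take $\Q(\sqrt{d_1},\ldots,\sqrt{d_t})$.
\end{proof}

\appendix
\section{The numerical inequalities}\label{app:numerical}

We verify \eqref{eq:size}--\eqref{eq:large}, with the notation of
\eqref{eq:moduli}.
For fixed $R$ and $w>0$, put
\[
 g(w)=\Bigl(1+\frac Rw\Bigr)\Lambda(w+R).
\]
Inequality \eqref{eq:large} says that $g(p)<22\cdot2^j$.
The function
\[
 w^2g'(w)=w-R\Lambda(w+R)
\]
has derivative $w/(w+R)>0$.
Hence the maximum of $g$ on a closed interval is attained at an endpoint.

Suppose that $j=0$, so that $6000\le p<10^7$ and $R=1157$.
Both $R$ and $36\cdot11=396$ are less than $3000$, which gives
\eqref{eq:size}.
Since $\Lambda(R/2)<12$, the left side of \eqref{eq:small} is less than
$500$.
Also
\[
 g(6000)<1.2\cdot14.5<22,\qquad g(10^7)<1.001\cdot21.72<22,
\]
which gives \eqref{eq:large}.

Suppose that $j\ge1$, and put
\[
 P=5\cdot7\cdot11\cdot13\cdot17\cdot19=1616615.
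\]
Then $6P+4<10^7$, $\log P<14.3$ and $R=3P^j+2$.
Thus $2R<10^{7j}\le p$, and $72\cdot19^j<10^{7j}$.
This proves \eqref{eq:size}.
Since $R/2<2P^j$, the left side of \eqref{eq:small} is less than
\[
 \frac3{22}(14.3j+6.3)P^j<(2j+1)P^j<(6P)^j<p.
\]
Finally, $\log10^7<16.12$ and $R<10^{7j}/2$ give
\[
 \begin{aligned}
 g(10^{7j})&<1.5\,(16.12j+6.01)<25j+10,\\
 g(10^{7j+7})&<(1+10^{-7})\bigl(16.12(j+1)+5.61\bigr)<17j+22.
 \end{aligned}
\]
Both right sides are less than $22\cdot2^j$ for every $j\ge1$.
This proves \eqref{eq:large}.

\begin{thebibliography}{99}

\bibitem{Bachmann}
H.~Bachmann,
\emph{There are infinitely many non-Wolstenholme and non-Wieferich primes},
preprint (2026), arXiv:2612.09531.

\bibitem{BR}
R.~Barbulescu and J.~Ray,
\emph{Numerical verification of the Cohen--Lenstra--Martinet heuristics
and of Greenberg's $p$-rationality conjecture},
J. Th\'eor. Nombres Bordeaux \textbf{32} (2020), 159--177;
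arXiv:1706.04847.

\bibitem{BM}
Y.~Benmerieme and A.~Movahhedi,
\emph{Multi-quadratic $p$-rational number fields},
J. Pure Appl. Algebra \textbf{225} (2021); arXiv:2007.04864.

\bibitem{CLS}
J.~Chattopadhyay, H.~Laxmi and A.~Saikia,
\emph{On the $p$-rationality of consecutive quadratic fields},
J. Number Theory \textbf{248} (2023); arXiv:2208.04214.

\bibitem{ChenEtAl}
E.~Chen et al.,
\emph{Almost all primes are partially regular},
preprint (2026), arXiv:2602.05090.

\bibitem{Gras}
G.~Gras,
\emph{Les $\theta$-r\'egulateurs locaux d'un nombre alg\'ebrique:
conjectures $p$-adiques},
Canad. J. Math. \textbf{68} (2016), 571--624.

\bibitem{Greenberg}
R.~Greenberg,
\emph{Galois representations with open image},
Ann. Math. Qu\'ebec \textbf{40} (2016), 83--119.

\bibitem{Koperecz}
J.~Koperecz,
\emph{Triquadratic $p$-rational fields},
J. Number Theory \textbf{242} (2023); arXiv:2103.15648.

\bibitem{Le}
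M.~Le,
\emph{Upper bounds for class numbers of real quadratic fields},
Acta Arith. \textbf{68} (1994), 141--144.

\bibitem{LG}
C.~Lin and X.~Guo,
\emph{The $p$-rationality of $\Q(\sqrt{-(kp+m)})$ and
$\Q(\sqrt{p(p+1)})$},
preprint (2026), arXiv:2607.21250.

\bibitem{MN}
A.~Movahhedi and T.~Nguyen Quang Do,
\emph{Sur l'arithm\'etique des corps de nombres $p$-rationnels},
S\'eminaire de Th\'eorie des Nombres, Paris 1987--88,
Progr. Math. \textbf{81}, Birkh\"auser, Boston, 1990, 155--200.

\end{thebibliography}

\end{document}
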